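\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\GW}{GW}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\As}[1]{\mathbb{A}^{#1}_F\setminus\{0\}}
\newcommand{\KF}[1]{\underline{K}^{\MW}_{#1}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\Lk}{\mathscr{L}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\qlc}{\mathrm{Qlc}_{\Lk}}
\newcommand{\qld}{\mathrm{Qld}_{\Lk}}
\newcommand{\aqld}{\mathrm{AQld}_{\Lk}}
\newcommand{\f}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
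\newtheorem{theoremdefinition}[theorem]{Theorem-Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmadefinition}[theorem]{Lemma-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The quadratic linking degree as a residue at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lemari\'e-{}-Rieusset's theorem on the quadratic linking degree and its invariants $\Sigma_k$, over any perfect field. One residue on an affine line shows that the ambient quadratic linking degree and the two components of the quadratic linking degree agree up to multiplication by forms of rank one. One power series then gives all the $\Sigma_k$ together with their invariance. The proof also shows that the invariants of the three degrees coincide, which was left open in the original paper.
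\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2000, Barge and Morel introduced Chow-Witt groups (see \cite{BM}), whose elements are classes of algebraic cycles carrying an orientation. In 2022, Lemari\'e-{}-Rieusset used them to define linking numbers in algebraic geometry (see \cite{LR} and the thesis \cite{LRthesis}; for a different motivic approach to knots, see \cite{WW}). Our aim is to give a simpler proof of the three statements displayed in the introduction of \cite{LR}, with a stronger conclusion.

Let $F$ be a perfect field, $\W(F)$ its Witt ring and $X:=\As{4}$. An \emph{oriented link} $\Lk$ consists of two closed immersions $\varphi_1,\varphi_2:\As{2}\to X$ with disjoint images $Z_1,Z_2$, and of an \emph{orientation class} $\overline{o_i}$ for each $Z_i$. The latter is an isomorphism $o_i:\det(\mathcal{N}_{Z_i/X})\to\Lb_i\otimes\Lb_i$, with $\Lb_i$ a line bundle, taken up to isomorphisms of $\Lb_i$. A \emph{change of parametrisation} replaces $\varphi_i$ with another isomorphism onto $Z_i$. We write $Z:=Z_1\sqcup Z_2$ and $\nu_Z:=\det(\mathcal{N}_{Z/X})$.

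\begin{theoremdefinition}[Quadratic linking degrees]\label{thmdef}
Let $\Lk$ be an oriented link. There are unique elements $\Se_1,\Se_2\in\CHW^1(X\setminus Z)$, the \emph{Seifert classes}, whose boundaries are the oriented fundamental classes of $Z_1$ and $Z_2$ (see Definition \ref{deffund}). Their intersection product $\Se_1\cdot\Se_2\in\CHW^2(X\setminus Z)$ and the \emph{quadratic linking class}
\[\qlc:=\partial(\Se_1\cdot\Se_2)\in H^1(Z,\KF{0}\{\nu_Z\})\]
are determined by the $Z_i$ and the $\overline{o_i}$. The residues at the origins of $\A^2_F$ and $\A^4_F$ give isomorphisms\footnote{The introduction of \cite{LR} prints $\KF{1}$ in the second group, but its Definition 2.13 uses $\KF{2}$, as we do.}
\[H^1(Z,\KF{0}\{\nu_Z\})\simeq\W(F)\oplus\W(F),\qquad H^3(X,\KF{2})\simeq\W(F).\]
The first sends $\qlc$ to the \emph{quadratic linking degree} $\qld=(d_1,d_2)$. The second sends the pushforward of the $Z_1$-component of $\qlc$ to the \emph{ambient quadratic linking degree} $\aqld$.
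\end{theoremdefinition}

For instance, the Hopf link $\{x=y=0\}\sqcup\{z=t=0\}$ has $\qld=(-1,1)$ and $\aqld=-1$ (see \cite[Example 4.1]{LR}). Other orientations or parametrisations may give other values. The next two statements extract quantities which do not depend on these choices. Parentheses denote the subgroup generated by an element.

\begin{lemmadefinition}\label{lemdef}
For each $d\in\W(F)$ there is a unique sequence of abelian groups $Q_{d,k}$ and elements $\Sigma_k(d)\in Q_{d,k}$, indexed by the even integers $k\geq0$, such that $Q_{d,0}=\W(F)$, $\Sigma_0(d)=1$ and, for $k>0$:
\begin{itemize}
\item $Q_{d,k}=Q_{d,k-2}/(\Sigma_{k-2}(d))$;
\item $\Sigma_k(d)$ is the class of $\sum_{i_1<\dots<i_k}\f{a_{i_1}\cdots a_{i_k}}$ whenever $d=\sum_{i=1}^n\f{a_i}$ with $a_i\in F^*$.
\end{itemize}
\end{lemmadefinition}

\begin{theorem}\label{thm}
Let $\Lk$ be an oriented link and $k>0$ an even integer. Changing the orientation classes or the parametrisations of $\Lk$ changes none of $\Sigma_k(d_1)$, $\Sigma_k(d_2)$ and $\Sigma_k(\aqld)$. Moreover, these three elements lie in the same group and are equal.
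\end{theorem}

The last assertion answers a question raised in \cite{LR} after Theorem 1.3. It is also what shortens the proof. In \cite[Lemma 2.16]{LR}, the three degrees are followed through changes of orientation and through automorphisms of $\As{2}$. We show instead that $d_1$ and $d_2$ are multiples of $\aqld$ by forms of rank one (see Proposition \ref{compare}). Only $\aqld$ remains to be studied, and its definition involves no parametrisation. On the algebraic side, \cite[Lemma-Definition 2.19]{LR} is proved by induction on $k$, with a four-step verification based on a presentation of $\W(F)$. We replace this with the fact that the exterior powers of the hyperbolic plane have generating series $1-T^2$ (see Lemma \ref{series}).

In Section \ref{secmain} we prove the three statements. We use only the standard properties (R1)--(R3) of the Rost-Schmid complex recalled there, and no result of \cite{LR}. We do keep several ideas from that paper besides its definitions: obtaining Seifert classes by localization, using bilinearity for changes of orientation, and noting that the two components of $\qlc$ have opposite pushforwards. Exterior powers of bilinear forms are classical (see \cite{McG}), and Garrel \cite{Gar} applies them to Witt classes of even rank through their lifts of rank zero, as we do. Lemma \ref{line} is in the spirit of the functoriality of cycle complexes for proper morphisms (see \cite{Rost,Fas}), but we prove it directly.

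In Section \ref{secex} we check Proposition \ref{compare} against the examples computed in \cite{LR}.

In Appendix \ref{app} we match our notation with that of \cite{LR}.

\section{The quadratic linking degree}\label{secmain}

In this section, we construct the three degrees, compare them and deduce their invariants.

\subsection{Conventions and notations}\label{subconv}

The perfect field $F$ may have any characteristic. Schemes are separated and of finite type over $F$, and morphisms are $F$-morphisms. We use coordinates $u,v$ on $\A^2_F$ and $x,y,z,t$ on $\A^4_F$, and the volume forms $\vol_2:=\dd v\wedge\dd u$ and $\vol_4:=\dd t\wedge\dd z\wedge\dd y\wedge\dd x$.

Let $\GW(F)$ be the Grothendieck ring of nondegenerate symmetric bilinear forms and $h:=\f{1}+\f{-1}$, so that $\W(F)=\GW(F)/\Z h$. In Milnor-Witt $K$-theory, $K^{\MW}_0(F)=\GW(F)$ and $K^{\MW}_{-r}(F)\simeq\W(F)$ via $\eta^r\mapsto1$ for $r>0$ (see \cite[Lemma 3.10]{Mor}). Two Witt classes are \emph{similar} if one is $\f{c}$ times the other for some $c\in F^*$.

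We index the Rost-Schmid complex by dimension, as in \cite[Subsection 2.1]{Fas}. For a scheme $Y$ and $m\in\Z$, its terms are
\[\Cm_p(Y,m)=\bigoplus_{w\in Y,\ \dim\overline{\{w\}}=p}K^{\MW}_{p+m}(\kappa(w),\det\Omega_{\kappa(w)/F})\]
and its homology groups are denoted $H_p(Y,m)$. An element of a summand is written $\alpha\otimes\theta$, with $\theta$ a nonzero differential form of top degree, and $\alpha\otimes a\theta=\f{a}\alpha\otimes\theta$.

The component from $w$ to $w'$ of the differential $\delta$ is a sum over the points above $w'$ in the normalisation of $\overline{\{w\}}$. Each point contributes its residue map followed by the transfer to $\kappa(w')$. If $\pi$ is a uniformizer and $\dd\pi\wedge\beta$ generates the canonical sheaf at that point, the residue of $\alpha\otimes(\dd\pi\wedge\beta)$ is $\partial^\pi(\alpha)\otimes\beta$, where $\partial^\pi$ is the morphism of \cite[Theorem 3.15]{Mor}. We need two of its values, which are immediate from its definition since $\f{a}\eta=\eta+\eta^2[a]$:
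\begin{equation}\label{res}
\partial^\pi(\f{a}\eta)=0\ \text{ if $a$ is a unit},\qquad\partial^\pi(\f{\pi}\eta)=\eta^2.
\end{equation}

We use the following standard facts.
\begin{enumerate}
\item[(R1)] The map $\delta$ is $\GW(F)$-linear and $\delta\circ\delta=0$ (see \cite[Theorem 5.31]{Mor} and \cite[Section 2]{Fas}). By construction, a closed immersion $\varphi$ induces an inclusion of complexes $\varphi_*$, whose cokernel is the complex of the open complement. The connecting morphism $\partial$ is the \emph{boundary map}.
\item[(R2)] Homotopy invariance: $H_p(\A^n_F,m)=0$ for $p<n$ (see \cite[Theorem 5.38]{Mor}).
\item[(R3)] For $U$ open in $\A^4_F$, the Chow-Witt groups $\CHW^i(U)=H_{4-i}(U,i-4)$ carry a $\GW(F)$-bilinear intersection product (see \cite[Subsection 3.4]{Fas}).
\end{enumerate}

\subsection{Construction of the quadratic linking class and degree}

Let $\Lk$ be an oriented link. Contraction with $\vol_4$ identifies $\det(\mathcal{N}_{Z_i/X})$ with the sheaf of $2$-forms on $Z_i$. Since the origin has codimension $2$ in $\A^2_F$, the regular functions on $\As{2}$ are the polynomials in $u,v$, and its line bundles are trivial. Hence $\Lb_i$ has a generator $l$, unique up to $F^*$, and $\overline{o_i}$ amounts to the nowhere vanishing $2$-form $\theta_i:=o_i^{-1}(l\otimes l)$, taken up to squares of $F^*$. Any two nowhere vanishing $2$-forms differ by a constant factor. In particular,
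\begin{equation}\label{const}
\varphi_i^*\theta_i=c_i\,\vol_2\quad\text{for some }c_i\in F^*.
\end{equation}

\begin{definition}[Oriented fundamental class]\label{deffund}
The \emph{oriented fundamental class} of $Z_i$ is $[o_i]:=\eta\otimes\theta_i\in H_2(Z,-3)$, placed at the generic point of $Z_i$. It is a cycle by \eqref{res}, and it does not change when $\theta_i$ is multiplied by a square.
\end{definition}

\begin{proof}[Proof of Theorem-Definition \ref{thmdef}]
By (R1) and (R2), for $V$ closed in $\A^n_F$ and $p<n$ the boundary map is an isomorphism
\begin{equation}\label{dual}
\partial:H_p(\A^n_F\setminus V,m)\xrightarrow{\ \sim\ }H_{p-1}(V,m).
\end{equation}

First take $V=Z\cup\{0\}\subset\A^4_F$. Its complex agrees with that of $Z$ in positive degrees, so $\partial:\CHW^1(X\setminus Z)\to H_2(Z,-3)$ is bijective. Thus $\Se_i=\partial^{-1}[o_i]$ exists and is unique. It follows that the $Z_i$ and the $\overline{o_i}$ determine $\Se_1\cdot\Se_2$ and its boundary
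\[\qlc=(\sigma_1,\sigma_2)\in H_1(Z_1,-2)\oplus H_1(Z_2,-2).\]

Next take $V=\{0\}$ and $n\geq2$. We get a $\GW(F)$-linear isomorphism
\[\zeta_n:H_1(\As{n},-2)\xrightarrow{\ \sim\ }K^{\MW}_{-2}(F)=\W(F),\]
which sends a cycle to the coefficient at the origin of its differential in $\A^n_F$. The two maps of the statement are $\bigoplus_i\f{c_i}\,\zeta_2\circ(\varphi_i)_*^{-1}$ and $\zeta_4$ (see Appendix \ref{app}), so they are isomorphisms.
\end{proof}

Writing $\sigma_i$ also for its pushforward to $X$, we therefore have
\begin{equation}\label{degrees}
d_i=\f{c_i}\,\zeta_2\big((\varphi_i)_*^{-1}\sigma_i\big),\qquad\aqld=\zeta_4(\sigma_1).
\end{equation}

\subsection{Invariants of the quadratic linking degree}

We first show that the residue at the origin can be computed in either affine space. It is enough to test this on a line.

\begin{lemma}\label{line}
For every closed immersion $\varphi:\As{2}\to X$, we have $\zeta_4\circ\varphi_*=\zeta_2$.
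\end{lemma}

\begin{proof}
Consider $\xi:=\f{u}\eta\otimes\dd u$ at the generic point of the $u$-axis $\A^1_F\subset\A^2_F$. By \eqref{res}, its residue is $\eta^2$ at $u=0$ and is zero at every point of $\Gm=\As{1}$. So $\xi$ is a cycle on $\As{2}$ with $\zeta_2(\xi)=1$. It therefore generates the $\GW(F)$-module $H_1(\As{2},-2)$, and it suffices to prove that $\zeta_4(\varphi_*\xi)=1$.

The coordinates of $\varphi$ are polynomials, so $\varphi|_{\Gm}$ extends to $\gamma:\A^1_F\to\A^4_F$. We have $\gamma(0)=0$. Otherwise $\gamma$ would map $\A^1_F$ into $X$, hence into the closed subscheme $\varphi(\Gm)\simeq\Gm$ of $X$, and $u$ would be invertible on $\A^1_F$.

Being a nonconstant polynomial map in one variable, $\gamma$ is finite. It is also birational onto its image, so it is the normalisation of the closure of $\varphi(\Gm)$ in $\A^4_F$. The only point above the origin is $u=0$, which is rational, so the transfer is the identity. By the definition of $\delta$, the coefficient of $\delta(\varphi_*\xi)$ at the origin is the residue of $\xi$ at $u=0$, namely $\eta^2$.
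\end{proof}

\begin{proposition}\label{compare}
With $c_1,c_2$ as in \eqref{const}, we have $d_1=\f{c_1}\aqld$ and $d_2=\f{-c_2}\aqld$.
\end{proposition}

\begin{proof}
By \eqref{degrees} and Lemma \ref{line}, $d_i=\f{c_i}\zeta_4(\sigma_i)$. Let $s$ be a cycle representing $\Se_1\cdot\Se_2$, viewed as a chain on $\A^4_F$. Then $\delta s$ represents $\sigma_1+\sigma_2$, so $\delta\delta s=0$ gives $\zeta_4(\sigma_2)=-\zeta_4(\sigma_1)=\f{-1}\aqld$.
\end{proof}

We now turn to Witt classes. Each of them is a sum of forms of rank one, since $-\f{a}=\f{-a}$.

\begin{lemma}\label{series}
Let $d=\sum_{i=1}^n\f{a_i}\in\W(F)$. The following series depends only on $d$:
\[P_d(T)=\sum_{k\geq0}p_k(d)\,T^k:=(1-T^2)^{-\lfloor n/2\rfloor}\prod_{i=1}^n(1+\f{a_i}T)\in\W(F)[[T]].\]
\end{lemma}

\begin{proof}
The exterior power $\Lambda^kq$ of a form $q$ pairs $e_1\wedge\dots\wedge e_k$ and $e'_1\wedge\dots\wedge e'_k$ to $\det(q(e_i,e'_j))$. The form $\Lambda^k(q\perp q')$ is the orthogonal sum of the $\Lambda^jq\otimes\Lambda^{k-j}q'$. Hence $q\mapsto\sum_k(\Lambda^kq)T^k$ extends to a morphism $\lambda$ from $(\GW(F),+)$ to the multiplicative group $1+T\W(F)[[T]]$.

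We have $\lambda(\f{a})=1+\f{a}T$ and so $\lambda(h)=1-T^2$. Thus $P_d$ is the image under $\lambda$ of $\sum_i\f{a_i}-\lfloor n/2\rfloor h$, which is the unique lift of $d$ to $\GW(F)$ of rank $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Lemma-Definition \ref{lemdef}]
The conditions determine each term from the previous one, which gives uniqueness. For existence, let $Q_{d,k}$ be the quotient of $\W(F)$ by the subgroup generated by $p_0(d),p_2(d),\dots,p_{k-2}(d)$, and let $\Sigma_k(d)$ be the class of $p_k(d)$. As $p_0(d)=1$, only the last condition needs checking. The sum appearing in it is the coefficient of $T^k$ in $(1-T^2)^{\lfloor n/2\rfloor}P_d(T)$. This coefficient is $p_k(d)$ plus an integral combination of $p_{k-2}(d),\dots,p_2(d),p_0(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Since $\f{c}^2=1$, we have $P_{\f{c}d}(T)=P_d(\f{c}T)$. Similar classes therefore have the same $p_k$ for all even $k$, hence the same groups $Q_{d,k}$ and the same $\Sigma_k$.

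By Proposition \ref{compare}, the classes $d_1$, $d_2$ and $\aqld$ are similar, so it remains to see that the similarity class of $\aqld$ does not change. The parametrisations play no part in $\aqld=\zeta_4(\sigma_1)$. A change of orientation classes multiplies each $\theta_i$ by some $b_i\in F^*$. By (R1) and (R3), it multiplies $[o_i]$ and $\Se_i$ by $\f{b_i}$, and $\aqld$ by $\f{b_1b_2}$.
\end{proof}

\begin{remark}
The proof applies to every invariant of similarity classes. It recovers the invariance of the rank modulo $2$ and, for $F=\R$, of the absolute value (see \cite[Corollaries 2.17 and 2.18]{LR}). For $F=\R$ it also gives $|d_1|=|d_2|=|\aqld|$, as conjectured in the introduction of \cite{LR}. Finally, for even $k$ the element $p_k(\aqld)$ is an invariant in $\W(F)$ itself which lifts $\Sigma_k(\aqld)$.
\end{remark}

\section{Examples}\label{secex}

In this section, which the proofs do not use, we compute the constants $c_i$ for the links of \cite[Section 4]{LR}. In each of them, $Z_i$ is cut out by two polynomials $f_i,g_i$ and is oriented by $\overline{f_i}^*\wedge\overline{g_i}^*$, and $\varphi_i^{-1}$ is given by two coordinates $u_i,v_i$ of $\A^4_F$. Then $c_i^{-1}$ is the Jacobian determinant of $(f_i,g_i,u_i,v_i)$ along $Z_i$.

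\begin{example}[Hopf link]
The two quadruples are $(x,y,z,t)$ and $(z,t,x,y)$, so $c_1=c_2=1$ and $\qld=(\aqld,-\aqld)$. This agrees with the values $(-1,1)$ and $-1$ quoted above.
\end{example}

\begin{examples}[Binary and torus links]
The quadruples have the form $(t\mp A,z\mp B,x,y)$ with $A,B\in F[x,y]$, so $c_1=c_2=-1$ and $\qld=(-\aqld,\aqld)$. This agrees with the values found in \cite[Examples 4.2 and 4.3]{LR}:
\begin{itemize}
\item the binary link $B_a$ has $\qld=(1+\f{a},-1-\f{a})$ and $\aqld=-1-\f{a}$;
\item the torus link $T(2,2n)$ over $\R$ has $\qld=(n,-n)$ and $\aqld=-n$.
\end{itemize}
Over $\R$ every $\Sigma_k$ with $k>0$ vanishes, because $\W(\R)/(1)=0$. On the other hand, $p_2(n)=\binom{n}{2}+\lfloor n/2\rfloor=\lfloor n^2/2\rfloor$ takes distinct values on the links $T(2,2n)$ with $n\geq1$.
\end{examples}

\appendix

\section{The Rost-Schmid complex in cohomological notation}\label{app}

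In this appendix, we check that \eqref{degrees} restates \cite[Definitions 2.11 and 2.13]{LR}.

Let $Y$ be smooth of dimension $n$, with canonical sheaf $\omega_Y$. In \cite{LR}, the summand at a point $w$ of codimension $r$ is placed in degree $r$ and is twisted by $\nu_w=\det(\mathfrak{m}_w/\mathfrak{m}_w^2)^\vee$. For $\tau=e_1\wedge\dots\wedge e_r\in\nu_w$, let $\iota_\tau=\iota_{e_1}\circ\dots\circ\iota_{e_r}$ denote contraction. The isomorphisms
\[\nu_w\otimes\omega_Y\to\det\Omega_{\kappa(w)/F},\qquad\tau\otimes\theta\mapsto\iota_\tau\theta\]
give the usual identification of the two complexes (see \cite[Subsection 2.1]{Fas}). Under it, the residue rule $\tau\mapsto\overline{\pi}^*\wedge\tau$ of \cite{LR} becomes our rule $\dd\pi\wedge\beta\mapsto\beta$. Thus
\[H^r(Y,\KF{j}\{\omega_Y\})=H_{n-r}(Y,j-n).\]
We trivialise the canonical sheaves of $\A^2_F$ and $\A^4_F$ by $\vol_2$ and $\vol_4$, and we identify $\nu_Z$ with $\omega_Z$ by $e\mapsto\iota_e\vol_4$. This gives
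\begin{align*}
H^0(Z,\KF{-1}\{\nu_Z\})&=H_2(Z,-3), & H^1(\As{2},\KF{0})&=H_1(\As{2},-2),\\
H^1(Z,\KF{0}\{\nu_Z\})&=H_1(Z,-2), & H^3(X,\KF{2})&=H_1(X,-2).
\end{align*}
In both notations, pushforwards along closed immersions are inclusions of subcomplexes, and boundary maps are the connecting morphisms.

The maps $\zeta$ and $\zeta'$ of \cite{LR} are the boundary maps at the origin, read in the bases $\overline{u}^*\wedge\overline{v}^*$ and $\overline{x}^*\wedge\overline{y}^*\wedge\overline{z}^*\wedge\overline{t}^*$. These bases contract $\vol_2$ and $\vol_4$ to $1$, so $\zeta=\zeta_2$ and $\zeta'=\zeta_4$.

Finally, \cite{LR} uses the map $\widetilde{o_i}:\alpha\otimes\tau\otimes\theta_i\mapsto\alpha\otimes\tau$ and sets
\[[o_i]=\widetilde{o_i}^{\,-1}(\eta),\qquad d_i=\zeta(\varphi_i^*(\widetilde{o_i}(\sigma_i))),\qquad\aqld=\zeta'(\sigma_1).\]
The first and third formulas are ours. For the second, identify $Z_i$ with $\As{2}$ through $\varphi_i$. In our notation $\widetilde{o_i}$ sends $\alpha\otimes\iota_\tau\theta_i$ to $\alpha\otimes\iota_\tau\vol_2$. By \eqref{const} this is multiplication by $\f{c_i^{-1}}=\f{c_i}$, which gives \eqref{degrees}.

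Other sign conventions for these identifications would only introduce factors $\f{-1}$, which affect neither similarity classes nor Theorem \ref{thm}.

\end{document}
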